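\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,total={6.2in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\cE}{\mathcal{E}}

\title{Speed-Aware JSQ is Asymptotically Optimal\\ Uniformly in the Load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The speed-aware Join-the-Shortest-Queue (SA-JSQ) scheme sends each job to the fastest server among those with the shortest queue. It is known to be asymptotically optimal at a fixed load and in the Halfin--Whitt regime. We prove one non-asymptotic bound that covers every stable load. For any number of exponential servers with any speeds, the mean response time under SA-JSQ exceeds the optimum by at most $C/\sqrt{\Lambda}$. Here $\Lambda$ is the arrival rate in units of the largest speed, and $C$ is polynomial in the ratio of the largest speed to the smallest. For $N$ servers in a fixed number of pools, the worst gap over all loads is $O(N^{-1/2})$. This rate is attained whenever there are two pools whose speeds differ by a factor greater than two. The main difficulty arises close to capacity, where a system with a central queue no longer gives a tight lower bound. There we construct an explicit distribution that bounds the number of jobs from below under every policy, and we show that SA-JSQ attains it up to $O(\sqrt N)$ jobs.
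\end{abstract}

\section{Introduction}

A dispatcher feeding $N$ parallel queues must commit each job to a server when the job arrives. If the servers are identical and exponential, the Join-the-Shortest-Queue (JSQ) scheme is the best way to do so~\cite{Winston,Weber}. If their speeds differ, no explicit optimal scheme is known. Bhambay and Mukhopadhyay~\cite{BM} studied the {\em Speed-Aware JSQ (SA-JSQ)} scheme, which breaks ties between shortest queues in favour of the fastest server. Their main theorem concerns a fixed number of server pools and a fixed load $\lambda<1$. It states that the mean response time under SA-JSQ converges to the smallest possible limit as $N\to\infty$. Optimality was later proved in the Halfin--Whitt regime, where $1-\lambda$ is of order $N^{-1/2}$~\cite{BBM,BMT}.

Each of these results ties the load to the system size in advance, whereas a given system has to work at whatever load it receives. This raises two questions: {\em is SA-JSQ close to optimal at all loads simultaneously?} and {\em how much does it lose at the worst load?} The first question is hardest when the total spare capacity stays bounded as $N$ grows, which is called the non-degenerate slowdown (NDS) regime. In this regime the central-queue lower bound of~\cite{BM} falls short by a constant factor, so a different lower bound is needed.

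\subsection{Contributions}

We answer both questions. Let $\bar T^{\SA}$ be the mean response time under SA-JSQ and let $\bar T^*$ be the infimum over all dispatching policies.

\begin{enumerate}
\item {\em Optimality at every load}: For all system sizes, speeds and stable arrival rates $\Lambda$, we prove $\bar T^{\SA}\le \bar T^*+C/\sqrt\Lambda$, with $C$ polynomial in the speed ratio (Theorem~\ref{thm:main}). In the model of~\cite{BM} this leads to
\[
\sup_{0<\lambda<1}\big(\bar T^{\SA}-\bar T^*\big)=O(N^{-1/2}),
\]
even though $\bar T^*\to\infty$ as $\lambda\to1$.

\item {\em A tight lower bound near capacity}: When the spare capacity is at most a small multiple of $\sqrt N$, we identify the optimal distribution of the number of jobs up to an error $O(\sqrt N)$ (Theorems~\ref{thm:lower} and~\ref{thm:heavy}). The same formula covers the super-Halfin--Whitt, NDS and classical heavy-traffic regimes.

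\item {\em Sharpness}: The rate $N^{-1/2}$ cannot be improved, and $C$ must grow at least linearly in the speed ratio (Theorem~\ref{thm:sharp}). In particular, SA-JSQ is {\em not} always optimal on the diffusion scale. It can fail to be so when the arrival rate is close to the capacity of the fast pool. At a fixed load away from such points the gap is $O(1/N)$.
\end{enumerate}

\subsection{Related works}

The closest works are~\cite{BM,BBM,BMT}. Bhambay, B\"uke and Mukhopadhyay~\cite{BBM} treat server pools in the Halfin--Whitt regime, and B\"uke, Mukhopadhyay and Tekin~\cite{BMT} extend the analysis to individual speeds with a limiting empirical distribution. Both prove optimality of the diffusion-scaled stationary law. Within that regime and under their assumptions, this is finer than our $O(\sqrt N)$ bound on the number of jobs, and we do not recover it. Weng, Zhou and Srikant~\cite{Weng} prove optimality at a fixed load with finite buffers. Liu and Ying~\cite{LY} show that waiting vanishes for finite buffers, individual speeds and $1-\lambda=N^{-\alpha}$ with $\alpha<1$. They use a state space collapse for the minimum of two quantities, a form that we also use. To our knowledge, optimality in the NDS regime was open for heterogeneous servers, as was any bound on the gap that vanishes uniformly in the load.

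For identical servers, Gupta and Walton~\cite{GW} found the NDS diffusion limit of JSQ by treating the number of idle servers as a fast M/M/1 queue. Our lower bound is built on this idea. Zhao, Banerjee and Mukherjee~\cite{ZBM} analysed the super-Halfin--Whitt window. You~\cite{You} recently proved stationary limit theorems in both regimes, again for identical servers, using occupancy estimates weighted by idleness. Theorem~\ref{thm:heavy} extends these JSQ population laws to arbitrary speeds and adds an error bound.

Our tools are drift inequalities~\cite{ES,GZ}, Stein's method for stationary distributions~\cite{BDF,Brav}, and perturbed test functions~\cite{Kushner}. Huang and Gurvich~\cite{HG} used generator comparisons to obtain regime-free optimality bounds for a single server. Exponential Lyapunov functions and monotone couplings for SA-JSQ appear in~\cite{BM}. The policy in our sharpness proof is in the spirit of the threshold rule for the slow-server problem~\cite{LK}.

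\subsection{General Notations}

We write $x^+=\max(x,0)$, $x\wedge y=\min(x,y)$ and $\E[X;A]=\E[X\mathbf 1_A]$. Throughout, $n=\sqrt N$. The letter $C$ stands for a quantity $c_0\kappa^{c_1}$, where $\kappa$ is the speed ratio defined below and $c_0,c_1$ are absolute constants that may change from line to line. A {\em test function} is a non-decreasing $1$-Lipschitz function $\varphi:\mathbb R\to\mathbb R$.

\subsection{Organisation}

Section~\ref{sec:model} describes the model. Section~\ref{sec:lower} gives the lower bounds and Section~\ref{sec:main} states the main results. We prove state space collapse in Section~\ref{sec:ssc} and the heavy-traffic results in Section~\ref{sec:heavy}. Section~\ref{sec:moderate} treats the remaining loads and completes the proof of optimality. Sharpness is proved in Section~\ref{sec:sharp}, and Section~\ref{sec:conclusion} lists open questions.

\section{System Model}\label{sec:model}

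There are $N$ servers, each with an infinite first-come-first-served queue. Service times at server $i$ are independent and exponential with rate $\mu_i$. We choose the unit of time so that
\[
1=\mu_1\ge\mu_2\ge\dots\ge\mu_N=1/\kappa .
\]
The total capacity is $S=\sum_i\mu_i\in[N/\kappa,N]$. Jobs arrive as a Poisson process of rate $\Lambda\in(0,S)$. The load is $\lambda=\Lambda/S$ and the spare capacity is $\beta=S-\Lambda$. Let $Q_i$ be the number of jobs at server $i$, including any in service, and let $R=\sum_iQ_i$.

A {\em pool system} is the model of~\cite{BM}: the servers form $M$ pools, whose distinct speeds and positive proportions do not depend on $N$. Its {\em critical loads} are the fractions of $S$ contributed by the $j$ fastest pools, for $1\le j<M$.

\begin{defn}
An {\em admissible policy} $\Pi$ is a possibly randomised routing rule depending on the current queue lengths, together with an invariant distribution under which $\E R<\infty$. We write $R^\Pi$ for $R$ under this distribution, $\bar T^\Pi=\E R^\Pi/\Lambda$ for the mean response time, and $\bar T^*=\inf_\Pi\bar T^\Pi$. The {\em SA-JSQ} policy selects the shortest queue of smallest index.
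\end{defn}

By symmetry, the way ties between equal speeds are broken does not affect the law of $R^\SA$. Allowing rules that depend on the past does not lower $\bar T^*$. Indeed, if such a rule has $\liminf_t t^{-1}\int_0^t\E R<\infty$, then its expected state--action occupation measures are tight along a subsequence attaining this lower limit. Any limit point solves the balance equations of a stationary randomised rule and has no larger mean.

Put $\mu_{N+1}=0$ and $\delta_j=\mu_j-\mu_{j+1}$, so that $\sum_j\delta_j=1$. For $y\ge0$ let $F(y)=\sum_j\delta_j(j\wedge y)$. This concave $1$-Lipschitz function interpolates the values $F(k)=\mu_1+\dots+\mu_k$ and equals $S$ for $y\ge N$. For the $k$ fastest servers define
\[
I_k=\sum_{i\le k}\ind{Q_i=0},\qquad W_k=\sum_{i\le k}\mu_i\ind{Q_i=0},\qquad a_k=\sum_{i\le k}\mu_i\ind{Q_i=1},
\]
and $\rho_k=\sum_{i\le k}\mu_i\ind{Q_i\ge2}$. Thus $W_k+a_k+\rho_k=F(k)$. We write $I,W,\rho$ for $I_N,W_N,\rho_N$. The number of waiting jobs is $Y=R-N+I$, and the unused capacity is $W=\sum_k\delta_kI_k$. The count $I_k$ increases at rate $a_k$ and decreases at rate at most $\Lambda\ind{I_k>0}$, with equality under SA-JSQ.

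Let $G$ be the generator of the queue-length process. All expectations are stationary.

\begin{lem}\label{lem:basic}
The following hold under every admissible policy.
\begin{enumerate}
\item[(i)] If the jumps of a function $V$ are $O(1+R)$, then $\E[GV]=0$.
\item[(ii)] If $V,A,B\ge0$ and $GV\le -A+B$, then $\E A\le\E B$.
\item[(iii)] $\E W=\beta$, $\E I\le\kappa\beta$, $\E a_k\le\kappa N\beta$, and $\PP(R=r)\le\beta/S$ for every $r$.
\end{enumerate}
\end{lem}
\begin{proof}
Invariance gives $\E[GV]=0$ for bounded $V$. Part (i) follows by truncation and dominated convergence. For (ii), use $G(V\wedge t)\le\ind{V<t}GV$ and let $t\to\infty$. Applying (i) to $R$ gives $\E W=\beta$, and $I\le\kappa W$. Applying it to $I_k$ gives $\E a_k\le\Lambda\PP(I_k>0)\le N\E I$. Applying it to $R\wedge r$ gives $\Lambda\PP(R<r)=\E[S-W;R\le r]$, so $S\,\PP(R=r)\le\E W$.
\end{proof}

Part (ii) needs only invariance. As in~\cite{BM}, SA-JSQ satisfies $G\sum_iQ_i^2\le 2S-2(1-\lambda)\sum_i\mu_iQ_i$. It is therefore positive recurrent by Foster's criterion, and admissible by (ii).

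\section{Lower Bound on the Mean Response Time}\label{sec:lower}

Let $r_0\in(0,N)$ solve $F(r_0)=\Lambda$. In a pool system, $r_0/N$ is the constant $z^*$ of~\cite{BM}. The first bound is a finite-$N$ form of their fluid lower bound.

\begin{proposition}\label{prop:fluid}
Every admissible policy satisfies $\E R\ge r_0$ and $\E(r_0-R)^+\le\sqrt{\kappa\Lambda}$.
\end{proposition}
\begin{proof}
The departure rate $S-W$ is at most $F(R)$. Hence $\Lambda\le\E F(R)\le F(\E R)$, which is the first claim. Lemma~\ref{lem:basic}(i), applied to a function of $R$ with increments $V(r)-V(r-1)=(r_0-r)^+$, gives
\[
\Lambda\,\E(r_0-R-1)^+=\E[(S-W)(r_0-R)^+].
\]
Therefore $\E[(\Lambda-F(R))(r_0-R)^+]\le\Lambda$. Since $\Lambda-F(R)\ge(r_0-R)/\kappa$ for $R\le r_0$, we obtain $\E[((r_0-R)^+)^2]\le\kappa\Lambda$.
\end{proof}

Close to capacity, we must account for servers that are idle while jobs wait elsewhere. We first motivate the bound. With $y$ jobs waiting, the servers that have a further job to start have total speed at most $F(y)$. So $I_k$ increases at rate at least about $(F(k)-F(y))^+$, and it decreases at rate at most $S$. The mean of the corresponding M/M/1 queue suggests defining, for $y>0$,
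\begin{equation}\label{eq:omega}
\alpha_k(y)=(F(k)-F(y))^+,\qquad \omega_k(y)=\frac{\alpha_k(y)}{S-\alpha_k(y)},\qquad \omega(y)=\sum_{k=1}^N\delta_k\omega_k(y).
\end{equation}
Let $Z$ be a random variable on $(0,\infty)$ with density
\begin{equation}\label{eq:density}
p(y)\ \propto\ \exp\Big(\frac1S\int_N^y(\omega(t)-\beta)\,dt\Big).
\end{equation}
The function $\omega$ is non-increasing and vanishes on $[N,\infty)$. Since $S-\alpha_k(y)\ge F(y)\ge(y\wedge N)/\kappa$, it satisfies
\begin{equation}\label{eq:omegabounds}
0\le\omega(y)\le\kappa S/y,\qquad|\omega'(y)|\le\kappa^2S/y^2 .
\end{equation}
Integrating $(yp(y))'$ over $(0,\infty)$ gives
\begin{equation}\label{eq:meanZ}
\beta\,\E Z=S+\E[Z\omega(Z)]\le(1+\kappa)S.
\end{equation}
We say that the system is in {\em heavy traffic} if
\begin{equation}\label{eq:HT}
\beta\le\beta_0:=n/(8\kappa).
\end{equation}
This condition implies $\lambda\ge7/8$.

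\begin{thm}\label{thm:lower}
Under~\eqref{eq:HT}, every admissible policy $\Pi$ and every test function $\varphi$ satisfy
\[
\E\varphi(R^\Pi)\ge\E\varphi(N+Z)-C\sqrt N .
\]
\end{thm}

A system with a central queue satisfies $\beta\E R=\Lambda+\E[RW]\le\Lambda+N\beta$, so it holds at most $N+S/\beta$ jobs on average. In a pool system with $\beta$ fixed, the law of $Z/N$ does not depend on $N$. By~\eqref{eq:meanZ}, Theorem~\ref{thm:lower} then improves the central-queue bound by an amount of order $N$.

\section{Analysis setup and main results}\label{sec:main}

It is convenient to describe the state by a set of occupied {\em slots}. For $l\ge1$ and $1\le i\le N$, slot number $(l-1)N+i$ belongs to server $i$ and is occupied if $Q_i\ge l$. A departure from a server empties its highest occupied slot. {\em Under SA-JSQ, an arrival fills the lowest empty slot.} For an integer $s\ge1$, let $H_s$ count the empty slots among $1,\dots,s$ and let $X_s$ count the occupied slots above $s$. Then
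\[
X_s-H_s=R-s,\qquad D_s:=H_s\wedge X_s=H_s-(s-R)^+ .
\]
If the jobs occupied exactly the first $R$ slots, every $D_s$ would vanish. We show in Section~\ref{sec:ssc} that SA-JSQ stays close to this arrangement in heavy traffic.

Our main result places no restriction on the size, the speeds or the load.

\begin{thm}\label{thm:main}
There are absolute constants $c_0,c_1$ such that, for all $N$, all speeds, all $\Lambda<S$, every admissible policy $\Pi$ and every test function $\varphi$,
\[
\E\varphi(R^\SA)\le\E\varphi(R^\Pi)+c_0\kappa^{c_1}\sqrt\Lambda .
\]
In particular, $\bar T^\SA\le\bar T^*+c_0\kappa^{c_1}/\sqrt\Lambda$.
\end{thm}

It follows from the next two theorems, which show that SA-JSQ meets the bounds of Section~\ref{sec:lower}.

\begin{thm}\label{thm:heavy}
Under~\eqref{eq:HT}, $|\E\varphi(R^\SA)-\E\varphi(N+Z)|\le C\sqrt N$ for every test function $\varphi$.
\end{thm}

Every $1$-Lipschitz function is a difference of two test functions. Thus $R^\SA$ is within Wasserstein distance $C\sqrt N$ of $N+Z$. For identical servers, $p(y)\propto ye^{-(1+\beta)y/N}$ on $(0,N]$, in agreement with~\cite{GW,You}.

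\begin{thm}\label{thm:moderate}
If $\beta>\beta_0$, then $\E R^\SA\le r_0+C\sqrt\Lambda$. Moreover, at any load, if $0\le k<k'\le N$, $\mu_{k+1}=\mu_{k'}$ and $F(k)<\Lambda<F(k')$, then
\begin{equation}\label{eq:refined}
\E R^\SA\le r_0+\kappa\Big(\frac{F(k)}{\Lambda-F(k)}+\frac{2\Lambda}{F(k')-\Lambda}+\frac{8\lambda}{(1-\lambda)^3}\Big).
\end{equation}
\end{thm}

The last theorem shows that the order $\sqrt\Lambda$ in Theorem~\ref{thm:main} is the best possible. Taking $N$ large in it also shows that $c_1\ge1$.

\begin{thm}\label{thm:sharp}
For every $\varepsilon>0$ there are $b,c,m_0>0$ with the following property. Let $\kappa\ge2+\varepsilon$ and $m\ge m_0$. Suppose that $m$ servers have speed $1$, the other $N-m\ge2\kappa\sqrt m$ servers have speed $1/\kappa$, and $\Lambda=m-b\sqrt m$. Then
\[
\Lambda\big(\bar T^\SA-\bar T^*\big)\ge\kappa\big(c\sqrt m-4(1-\lambda)^{-2}\big).
\]
\end{thm}

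\begin{cor}\label{cor:pools}
In a pool system the following hold as $N\to\infty$.
\begin{enumerate}
\item[(i)] $\sup_{0<\lambda<1}(\bar T^\SA-\bar T^*)=O(N^{-1/2})$. Since $\bar T^*\ge1$, the ratio $\bar T^\SA/\bar T^*$ tends to $1$ uniformly in $\lambda$.
\item[(ii)] If $M=2$ and $\kappa>2$, the supremum in (i) is $\Theta(N^{-1/2})$.
\item[(iii)] If $\lambda\in(0,1)$ is fixed and not critical, then $\bar T^\SA-\bar T^*=O(1/N)$.
\end{enumerate}
\end{cor}

\section{State space collapse}\label{sec:ssc}

In this section the policy is SA-JSQ and~\eqref{eq:HT} holds. Fix $s\ge1$ and write $x=R-s$. Our estimates must be proportional to $\beta$, which may be arbitrarily small. We obtain this factor by restricting attention to $R$ near $s$, using the weight $w_\epsilon=e^{-\epsilon|x|/N}$ for $0<\epsilon\le1$. Lemma~\ref{lem:basic}(iii) gives
\begin{equation}\label{eq:weights}
\E w_\epsilon\le C\beta/\epsilon,\qquad\E(|x|+n)^{-2}\le C\beta/n^3 .
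\end{equation}

\begin{lem}\label{lem:local}
If $U,A,B\ge0$ and $GU\le-2\epsilon U-A+B$, then $\E[Aw_\epsilon]\le\E[Bw_\epsilon]$.
\end{lem}
\begin{proof}
A transition multiplies $w_\epsilon$ by at most $e^{\epsilon/N}$, and the total jump rate $\nu$ is at most $2N$. Hence
\[
G(Uw_\epsilon)\le w_\epsilon\big[e^{\epsilon/N}(GU+\nu U)-\nu U\big]\le e^{\epsilon/N}w_\epsilon(GU+2\epsilon U).
\]
Now apply Lemma~\ref{lem:basic}(ii).
\end{proof}

The next lemma shows that slots far above $R$ are rarely occupied. Let
\[
\eta=\frac1{16\kappa n},\qquad\epsilon_0=\frac1{256\kappa^2},\qquad\Psi=\sum_{t\text{ occupied}}e^{\eta(t-R)} .
\]

\begin{lem}\label{lem:exp}
$\E[\Psi w_{\epsilon_0/2}]\le CN\beta$.
\end{lem}
\begin{proof}
An arrival fills a slot numbered at most $R+1$, so the new value of $\Psi$ is at most $e^{-\eta}\Psi+1$. After a departure from a server whose highest occupied slot is $t$, the new value is at most $e^\eta\Psi-e^{\eta(t-R)}$. This server contributes at most $e^{\eta(t-R)}/(1-e^{-\eta N})$ to $\Psi$. Therefore
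\[
G\Psi\le\Lambda+\big[\Lambda(e^{-\eta}-1)+S(e^\eta-1)-\kappa^{-1}(1-e^{-\eta N})\big]\Psi .
\]
The first two terms in brackets sum to at most $\beta\eta+2N\eta^2\le1/(64\kappa^2)$. Also $1-e^{-\eta N}\ge1/(32\kappa)$. Thus $G\Psi\le\Lambda-4\epsilon_0\Psi$, and the claim follows from Lemma~\ref{lem:local} and~\eqref{eq:weights}.
\end{proof}

\begin{proposition}\label{prop:ssc}
For every $s\ge1$, $\ \E\big[D_s^4(|R-s|+n)^2;\,|R-s|\le2N\big]\le Cn^5\beta$.
\end{proposition}
\begin{proof}
Write $H,X,D$ for $H_s,X_s,D_s$, and set
\[
K=(H+1)(H+2)(H+3),\qquad U=XKH(H+4),\qquad\ell=\big((H+X)\wedge N\big)+n,\qquad A=XKH\ell .
\]
Let $\sigma$ be the total speed of the servers that occupy a slot above $s$. Then $X$ decreases at rate $\sigma$, and $H$ increases at rate at most $S-\sigma$. An arrival decreases $H$ if $H>0$, and leaves $U=0$ otherwise. Since $\beta\le n$,
\begin{align}
GU&\le5XK\big[(S-\sigma)(H+4)-\Lambda H\big]-\sigma KH(H+4)\nonumber\\
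&\le XK(5nH+20N)-\sigma KH(H+X).\label{eq:GU}
\end{align}
We claim that
\begin{equation}\label{eq:claim}
GU\le-\frac U{60\kappa}-\frac A{12\kappa}+B,\qquad B=\frac{CN^4}{(|x|+n)^2}+C(N^2+n^3\Psi)\Big(1+\frac{|x|}N\Big).
\end{equation}
This is clear if $X=0$. Suppose $X\ge1$, and let $R+\Delta$ be the highest occupied slot. Then $X\le x+\Delta$, so $H\le\Delta$.

{\em If $\Delta>N$}: Each of $U$, $A$ and $XK(5nH+20N)$ is at most $C\Delta^5(\Delta+|x|)\le C\Delta^6(1+|x|/N)$. Moreover,
\[
\Delta^6\le\Delta^9/N^3\le9!\,\eta^{-9}N^{-3}e^{\eta\Delta}\le Cn^3\Psi .
\]
So~\eqref{eq:claim} holds.

{\em If $\Delta\le N$}: The occupied slots above $s$ lie in an interval of length $x+\Delta\le X+N$. Each server has at most $2+X/N$ of them, so $\sigma\ge(X\wedge N)/(3\kappa)$. Consequently $\sigma(H+X)\ge X(\ell-n)/(3\kappa)$, and~\eqref{eq:GU} gives
\[
GU\le-\frac A{3\kappa}+XK(6nH+20N).
\]
Here $H\le N$, so $H\le\ell$ and $U\le5A$. It therefore suffices to bound the last term by $A/(6\kappa)+B$.

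If $H\ell\ge(60\kappa)^2N$, then $\ell\ge60\kappa n$ and $6nH+20N\le H\ell/(6\kappa)$, as required. Otherwise $H+3\le CN/\ell$ and $nH\le CN$, so the term is at most $CN^4X/\ell^3$. When $H+X\le N$, we have $X/\ell^3\le\ell^{-2}\le(|x|+n)^{-2}$. When $H+X>N$, we have $X/\ell^3\le(|x|+N)/N^3$, because $X=x+H$. This proves~\eqref{eq:claim}.

Now use $(1+|x|/N)w_{\epsilon_0}\le Cw_{\epsilon_0/2}$. By~\eqref{eq:weights} and Lemma~\ref{lem:exp}, $\E[Bw_{\epsilon_0}]\le Cn^5\beta$. Since $2\epsilon_0\le1/(60\kappa)$, Lemma~\ref{lem:local} yields $\E[A;|x|\le2N]\le Cn^5\beta$.

On $\{|x|\le2N\}$ we have $\ell\ge(|x|+n)/2$ and $A\ge XH^4\ell\ge D^4\max(H,X)\,\ell$. Note that $\max(H,X)\ge|x|$. If $\max(H,X)\ge n$, it follows that $D^4(|x|+n)^2\le4A$. Otherwise $D^4(|x|+n)^2\le4n^6\ind{|x|\le n}$, and this has mean at most $Cn^5\beta$ by Lemma~\ref{lem:basic}(iii).
\end{proof}

\begin{cor}\label{cor:ssc}
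For $N\le s\le2N$, $\ \E\big[(1+R/N)(D_s^2+D_s^4/N)\big]\le Cn\beta$.
\end{cor}
\begin{proof}
On $\{R\le3N\}$ we have $|x|\le2N$. There we use Proposition~\ref{prop:ssc},~\eqref{eq:weights} and
\[
D_s^2+\frac{D_s^4}N\le\frac{2D_s^4(|x|+n)^2}{N^2}+\frac{N^2}{(|x|+n)^2}.
\]
For $l\ge3$, consider the event $J_l=\{lN<R\le(l+1)N\}$ and put $s'=(l-1)N$. On $J_l$ we have $D_{s'}=H_{s'}$ and $N<R-s'\le2N$. Proposition~\ref{prop:ssc} thus gives $\E[H_{s'}^4;J_l]\le Cn\beta$. A server with at most one job contributes at most $2$ to $H_{2N}$ and at least $l-2$ to $H_{s'}$. Hence $D_s\le H_{2N}\le2H_{s'}/(l-2)$. As $D_s$ is an integer, $J_l$ contributes at most $C(l+2)(l-2)^{-4}n\beta$, which is summable over $l$.
\end{proof}

\section{Heavy-traffic approximation}\label{sec:heavy}

We now prove Theorems~\ref{thm:lower} and~\ref{thm:heavy}. Assume~\eqref{eq:HT} and write $\xi=R-N$. Unless stated otherwise, the policy is any admissible policy. The argument has three steps.

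\medskip\noindent{\bf Step 1: Stein equation}: Fix a test function $\varphi$. Put $\phi(y)=\varphi(N+y)-\varphi(N)$ and $\bar\phi=\E\phi(Z)$. By~\eqref{eq:meanZ}, $0\le\bar\phi\le CS/\beta$. The function
\begin{equation}\label{eq:f}
f(y)=\frac1{Sp(y)}\int_0^y(\bar\phi-\phi)\,p=\frac1{Sp(y)}\int_y^\infty(\phi-\bar\phi)\,p
\end{equation}
solves
\begin{equation}\label{eq:stein}
Sf'+(\omega-\beta)f=\bar\phi-\phi\qquad\text{on }(0,\infty).
\end{equation}
The following bounds are proved in Appendix~\ref{app:stein}.

\begin{lem}\label{lem:stein}
The derivative $f'$ is locally Lipschitz, and for almost every $y>0$,
\[
0\le f(y)\le\frac{Cy}\beta,\qquad|f'(y)|\le\frac C\beta,\qquad|f''(y)|\le\frac CN+\frac{C\,\ind{y<N}}{\beta y}.
\]
\end{lem}

Fix a smooth $\chi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,2]$ and equals $1$ on $[3,\infty)$. Let $g(y)=\chi(y/n)f(y)$. Any product containing $g$ is taken to be zero for $y\le2n$. Since $\beta\le n$,
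\begin{equation}\label{eq:g}
0\le g(y)\le Cy^+/\beta,\qquad|g'|\le C/\beta,\qquad|g''|\le C/(\beta n).
\end{equation}

\medskip\noindent{\bf Step 2: Generator comparison}: Let $h=\sum_{j\le\xi}g(j)$. Then
\[
Gh=\bar\phi-\phi(\xi)+(W-\omega(\xi))g(\xi)+\mathrm{err},
\]
where
\[
\mathrm{err}=\Lambda\big(g(\xi+1)-g(\xi)\big)+(\omega(\xi)-\beta)g(\xi)-\bar\phi+\phi(\xi).
\]
If $\xi\ge3n$, then~\eqref{eq:stein} gives $\mathrm{err}=\Lambda(f(\xi+1)-f(\xi))-Sf'(\xi)$. By Lemma~\ref{lem:stein}, this is at most $C+C(n/\beta)\ind{\xi<N}$ in absolute value. If $\xi<3n$, then $|\xi|\le3n+I$, and~\eqref{eq:omegabounds} and~\eqref{eq:g} give $|\mathrm{err}|\le CN/\beta+I$. Lemma~\ref{lem:basic}(iii) shows that
\begin{equation}\label{eq:probs}
\PP(\xi\le2N)\le C\beta,\qquad\PP(\xi<3n)\le\PP(I\ge n)+\PP(|\xi|<3n)\le C\beta/n .
\end{equation}
Thus $\E|\mathrm{err}|\le Cn$. Since $\E[Gh]=0$ and $W=\sum_k\delta_kI_k$, we obtain
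\begin{equation}\label{eq:comparison}
\Big|\E\varphi(R)-\E\varphi(N+Z)-\sum_k\delta_k\,\E\big[(I_k-\omega_k(\xi))g(\xi)\big]\Big|\le Cn .
\end{equation}

\medskip\noindent{\bf Step 3: Averaging the idle servers}: It remains to compare $I_k$ with $\omega_k(\xi)$.

\begin{lem}\label{lem:avg}
For each $k$, the quantity $\E[(I_k-\omega_k(\xi))g(\xi)]$ is (i) at least $-Cn$ under every admissible policy, and (ii) at most $Cn$ under SA-JSQ.
\end{lem}
\begin{proof}
For $y\ge2n$ we smooth $\alpha_k$ by setting
\[
\tilde\alpha(y)=\int_0^1\alpha_k(y-nt)\,dt\quad\text{in (i)},\qquad\tilde\alpha(y)=\int_0^1\alpha_k(y+nt)\,dt\quad\text{in (ii)}.
\]
Since $-1\le\alpha_k'\le0$, we have $\tilde\alpha\ge\alpha_k$ in (i) and $\tilde\alpha\le\alpha_k$ in (ii). In both cases $|\tilde\alpha-\alpha_k|\le n$, $|\tilde\alpha'|\le1$ and $|\tilde\alpha''|\le1/n$. Also $S-\tilde\alpha(y)\ge(y\wedge N)/(2\kappa)$, and $\tilde\alpha$ vanishes on $[2N,\infty)$. Put $u=g/(S-\tilde\alpha)$, which is zero for $y\le2n$. By~\eqref{eq:g} and the quotient rule,
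\begin{equation}\label{eq:u}
0\le u(y)\le\frac C\beta\Big(1+\frac{y^+}N\Big),\qquad|u'|\le\frac C{\beta n},\qquad|u''|\le\frac C{\beta N}.
\end{equation}

Let $\psi(j)=\tau(1)+\dots+\tau(j)$, where $0\le\tau(j)\le j$ will be chosen below. We abbreviate $u(\xi)$, $g(\xi)$, $\tilde\alpha(\xi)$ and $\psi(I_k)$ to $u,g,\tilde\alpha,\psi$. Then
\[
G(u\psi)=u\,G\psi+\psi\,Gu+\Gamma,
\]
where $\Gamma$ is the sum over transitions of the rate times the product of the jumps of $u$ and $\psi$. By~\eqref{eq:u},
\[
|Gu|\le N\sup|u''|+(W+\beta)\sup|u'|\le\frac C\beta\Big(1+\frac In\Big),\qquad|\Gamma|\le\frac C{\beta n}(2NI+a_k).
\]
Lemma~\ref{lem:basic}(iii) gives $\E|\Gamma|\le Cn$, and Lemma~\ref{lem:basic}(i) then gives
\begin{equation}\label{eq:product}
\big|\E[u\,G\psi]\big|\le Cn+\E|\psi\,Gu| .
\end{equation}

{\em Proof of (i)}: For a general policy we control only the first moment of $I$, so we truncate by taking $\tau(j)=j\wedge(2n-j)^+$. Then $\psi\le(nI)\wedge(2n^2)$, so $\E|\psi\,Gu|\le Cn\,\E I/\beta\le Cn$.

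Suppose $\xi\ge2n$. At most $Y=\xi+I$ servers hold two or more jobs, so $\rho_k\le F(\xi)+I$. Together with $W_k\le I$ and $a_k\ge0$, this gives $a_k\ge\alpha_k(\xi)-2I$. Hence
\[
a_k\ge\tilde\alpha-(n+2I)\ind{\xi\le2N}.
\]
Next we have
\[
\tilde\alpha\,\tau(I_k+1)-S\tau(I_k)\ge\tilde\alpha-(S-\tilde\alpha)I_k-2\tilde\alpha\,\ind{I_k+1>n}.
\]
This is an equality if $I_k+1\le n$, and otherwise it follows from $\tau(j+1)\ge\tau(j)-1$ and $\tau(j)\le j$. Under any policy, $G\psi\ge a_k\tau(I_k+1)-S\tau(I_k)$. Using $\tau(I_k+1)\le n\wedge(I+1)$ and $\tilde\alpha\le n^2\ind{\xi\le2N}$, we conclude that
\[
G\psi\ge\tilde\alpha-(S-\tilde\alpha)I_k-5n(I+1)\ind{\xi\le2N}.
\]
Multiply by $u$ and note that $u\tilde\alpha\ge g\,\omega_k(\xi)$. This gives, in every state,
\[
u\,G\psi\ge(\omega_k(\xi)-I_k)g-C(n/\beta)(I+1)\ind{\xi\le2N}.
\]
The last term has mean at most $Cn$ by Lemma~\ref{lem:basic}(iii) and~\eqref{eq:probs}. Now (i) follows from~\eqref{eq:product}.

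{\em Proof of (ii)}: Take $\tau(j)=j$, so that $G\psi=a_k(I_k+1)-\Lambda I_k$. Both $u$ and $Gu$ vanish unless $\xi>0$, and in that case $I=H_N=D_N$. By Corollary~\ref{cor:ssc},
\[
\E|\psi\,Gu|\le\frac C\beta\,\E\big[D_N^2+D_N^3/n\big]\le\frac C\beta\,\E\big[D_N^2+D_N^4/N\big]\le Cn .
\]
Suppose $\xi\ge2n$. Among the $j$ fastest servers, the number with at most one job is at most $H_{N+j}=D_{N+j}+(j-\xi)^+$. Writing $\mu_i=\sum_{j\ge i}\delta_j$, we get
\[
a_k\le\sum_j\delta_jH_{N+(j\wedge k)}=\alpha_k(\xi)+\bar D,\qquad\bar D:=\sum_j\delta_jD_{N+(j\wedge k)} .
\]
Since $\alpha_k/\lambda-\alpha_k\le\beta/\lambda\le n$, it follows that $a_k/\lambda\le\tilde\alpha+2n\ind{\xi\le2N}+2\bar D$. Here $u\tilde\alpha\le g\,\omega_k(\xi)$, so
\[
\lambda^{-1}u\,G\psi\le(\omega_k(\xi)-I_k)g+2u\big(n\ind{\xi\le2N}+\bar D\big)(I+1).
\]
As in (i), $\E[un(I+1);\xi\le2N]\le Cn$. For the term with $\bar D$, use~\eqref{eq:u}, the inequality $D_s(D_N+1)\le2D_s^2+D_N^2$, and Corollary~\ref{cor:ssc}. These give $\E[u\bar D(I+1)]\le Cn$. Now (ii) follows from~\eqref{eq:product} and $\lambda\ge7/8$.
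\end{proof}

\noindent{\bf Proof of Theorems~\ref{thm:lower} and~\ref{thm:heavy}}: Substitute Lemma~\ref{lem:avg} into~\eqref{eq:comparison} and use $\sum_k\delta_k=1$. \qed

\section{Optimality at all loads}\label{sec:moderate}

Suppose that a policy uses an idle server among the $k$ fastest whenever there is one. For any function $d$ on $\{-1,0,\dots,k\}$, Lemma~\ref{lem:basic}(i) gives $\E[a_kd(I_k)]=\Lambda\E[d(I_k-1);I_k>0]$. If $d(-1)=1$, this reads
\begin{equation}\label{eq:level}
\Lambda\PP(I_k=0)=\E\big[\Lambda d(I_k-1)-a_kd(I_k)\big].
\end{equation}
For the rest of this section the policy is SA-JSQ. The throughput of the servers after the $k$th is
\[
\theta_k=\sum_{i>k}\mu_i\PP(Q_i>0)=\Lambda-F(k)+\E W_k .
\]

\begin{lem}\label{lem:moderate}
The following hold at every load.
\begin{enumerate}
\item[(i)] $\Lambda\PP(I=0)=\E\rho\le4\lambda/(1-\lambda)^2$ and $\E Y\le4\kappa\lambda/(1-\lambda)^3$.
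\item[(ii)] If $F(k)>\Lambda$, then $\theta_k\le2\Lambda/(F(k)-\Lambda)+\E\rho$.
\item[(iii)] If $F(k)\le\Lambda$, then $\E W_k\le\sqrt\Lambda$ and $(\Lambda-F(k))\E W_k\le F(k)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $F(k)>\Lambda$. Put $b=(F(k)-\Lambda)/2$ and $d(j)=(1-j/b)^+$ for $j\ge0$, with $d(-1)=1$. Then $d(j-1)\le d(j)+1/b$. Whenever $d(I_k)>0$, we have $\Lambda-a_k=W_k+\rho_k-2b\le\rho-b$. So~\eqref{eq:level} gives
\begin{equation}\label{eq:level2}
\Lambda\PP(I_k=0)\le\Lambda/b+\E[(\rho-b)d(I_k)].
\end{equation}
This proves (ii), because $\theta_k\le\Lambda\PP(I_k=0)$.

Lemma~\ref{lem:basic}(i) applied to $Y$ gives $\E\rho=\Lambda\PP(I=0)$. For $k=N$ and $b=\beta/2$,~\eqref{eq:level2} therefore becomes $\E[\rho(1-d(I))+b\,d(I)]\le\Lambda/b$. The integrand is at least $b\rho/S$, so $\E\rho\le S\Lambda/b^2=4\lambda/(1-\lambda)^2$. Next let $\tilde Y=\sum_i\mu_i(Q_i-1)^+$ and $Q_{\min}=\min_iQ_i$. Applying Lemma~\ref{lem:basic}(i) to $\sum_iQ_i(Q_i-1)/2$ gives
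\[
\E\tilde Y=\Lambda\E Q_{\min}=\E\rho+\Lambda\E(Q_{\min}-1)^+\le\E\rho+\lambda\E\tilde Y .
\]
Since $Y\le\kappa\tilde Y$, this proves (i).

Finally, applying Lemma~\ref{lem:basic}(i) to $I_k(I_k+1)/2$ gives $\E[(\Lambda-a_k)I_k]=\E a_k\le F(k)$. Part (iii) follows, since $\Lambda-a_k\ge\Lambda-F(k)+W_k$ and $I_k\ge W_k$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:moderate}}: We have $R=(N-I)+Y$. For $k=\lfloor r_0\rfloor$, we have $\Lambda-F(k)\le1\wedge\Lambda\le\sqrt\Lambda$. By Lemma~\ref{lem:moderate}(iii),
\[
\E(N-I)\le k+\kappa\theta_k\le r_0+2\kappa\sqrt\Lambda .
\]
If $\lambda\le1/2$, Lemma~\ref{lem:moderate}(i) gives $\E Y\le32\kappa\lambda\le32\kappa\sqrt\Lambda$.

Suppose instead that $\lambda>1/2$ and $\beta>\beta_0$. Couple the system with a second SA-JSQ system of arrival rate $S-\beta_0$. The second system has the same service clocks and receives additional arrivals, and both start empty. Every slot occupied in the first system stays occupied in the second. This is clear at departures and at additional arrivals. At a common arrival, the lowest empty slot of the first system is either already occupied in the second or is the lowest empty slot there too. Marking the second system by a prime, Theorem~\ref{thm:heavy} and~\eqref{eq:meanZ} give
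\[
\E Y\le\E Y'=\E R'-N+\E I'\le(1+\kappa)S/\beta_0+Cn+\kappa\beta_0\le Cn\le C\sqrt\Lambda .
\]
This proves the first statement. Under the hypotheses of~\eqref{eq:refined},
\[
\E(N-I)\le k+\theta_k/\mu_{k+1}+\kappa\theta_{k'}\le r_0+\kappa\E W_k+\kappa\theta_{k'},
\]
and~\eqref{eq:refined} follows from the three parts of Lemma~\ref{lem:moderate}. \qed

\medskip\noindent{\bf Proof of Theorem~\ref{thm:main}}: If $\beta\le\beta_0$, then $n\le C\sqrt\Lambda$, and we combine Theorems~\ref{thm:lower} and~\ref{thm:heavy}. If $\beta>\beta_0$, Proposition~\ref{prop:fluid} gives $\E\varphi(R^\Pi)\ge\varphi(r_0)-\sqrt{\kappa\Lambda}$. Together with Theorem~\ref{thm:moderate}, it also gives
\[
\E\varphi(R^\SA)\le\varphi(r_0)+(\E R^\SA-r_0)+\E(r_0-R^\SA)^+\le\varphi(r_0)+C\sqrt\Lambda .
\]
The bound on response times is the case $\varphi(r)=r$. \qed

\section{Sharpness}\label{sec:sharp}

A job that finds all fast servers busy can go to a slow server, which takes mean time $\kappa$. Alternatively it can wait behind one job at a fast server, which takes mean time $2$. We show that the second choice causes little extra congestion when $b$ is large.

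\medskip\noindent{\bf Proof of Theorem~\ref{thm:sharp}}: Let $b\ge32$, and let $m$ be large in terms of $b$. The Erlang loss probability $\cE(k)=(\Lambda^k/k!)/\sum_{i\le k}\Lambda^i/i!$ is decreasing in $k$ and satisfies $1/\cE(k)=1+k/(\Lambda\cE(k-1))$. Put $d(j)=\cE(m)/\cE(m-1-j)$ for $-1\le j<m$, and $d(m)=0$. Then $d$ is decreasing, $d(-1)=1$, and
\begin{equation}\label{eq:drec}
\Lambda d(j-1)-(m-j)d(j)=\Lambda\cE(m),\qquad0\le j\le m .
\end{equation}
Since $a_m=m-I_m-\rho_m$,~\eqref{eq:level} shows that any policy giving priority to idle fast servers satisfies
\begin{equation}\label{eq:erlang}
\Lambda\PP(I_m=0)=\Lambda\cE(m)+\E[\rho_md(I_m)].
\end{equation}

{\em The SA-JSQ policy}: The mean number of busy servers is $(\Lambda-\theta_m)+\kappa\theta_m$, and $\theta_m\ge\Lambda\PP(I_m=0)-\Lambda\PP(I=0)$. By~\eqref{eq:erlang} and Lemma~\ref{lem:moderate}(i),
\begin{equation}\label{eq:SAlow}
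\E R^\SA\ge\Lambda+(\kappa-1)\Lambda\cE(m)-4\kappa(1-\lambda)^{-2}.
\end{equation}

{\em A better policy}: Let $v=\lceil b\sqrt m/4\rceil$ and $J=\lceil\sqrt m\rceil$. The policy $\Pi$ uses an idle fast server if there is one. If there is none and $\rho_m<v$, it uses a fast server holding one job. On the remaining event $O=\{I_m=0,\rho_m=v\}$, it uses a uniformly chosen slow server. We restrict to the closed set of states in which fast servers hold at most two jobs and $\rho_m\le v$. There $\rho_m$ is the number of jobs waiting at fast servers.

Let $\zeta=((J-I_m)^+)^2$. For $I_m\le J$ we have $a_m-\Lambda=b\sqrt m-I_m-\rho_m\ge b\sqrt m/2$. Hence
\begin{equation}\label{eq:zeta}
G\zeta\le2m-b\sqrt m\,(J-I_m)^+-2\Lambda J\,\ind{I_m=0}.
\end{equation}
Let $R_{\rm sl}$ be the number of jobs at slow servers. Neither $R_{\rm sl}$ nor $\rho_m$ jumps at the same time as $\zeta$. From~\eqref{eq:zeta} and $N-m\ge2\kappa\sqrt m$,
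\begin{align*}
G\Big(\sum_{i>m}\frac{Q_i(Q_i+1)}2+\frac{R_{\rm sl}\,\zeta}{2J(N-m)}\Big)
&\le\Lambda\mathbf 1_O\Big(1+\frac J{2(N-m)}\Big)-R_{\rm sl}\Big(\frac1\kappa-\frac m{J(N-m)}\Big)\\
&\le2\Lambda\mathbf 1_O-\frac{R_{\rm sl}}{2\kappa}.
\end{align*}
By Foster's criterion and Lemma~\ref{lem:basic}(ii), $\Pi$ is admissible and $\E R_{\rm sl}\le4\kappa\Lambda\PP(O)$.

Flow balance gives $\E\rho_m=\Lambda\PP(I_m=0,\rho_m<v)$. Applying Lemma~\ref{lem:basic}(i) to $\rho_m\zeta$ and using~\eqref{eq:zeta}, we get
\[
b\sqrt m\,\E[\rho_m(J-I_m)^+]+2Jv\Lambda\PP(O)\le(J^2+2m)\E\rho_m\le3J^2\E\rho_m .
\]
So both $\E[\rho_m;I_m\le J/2]$ and $\Lambda\PP(O)$ are at most $(12/b)\E\rho_m$. By~\eqref{eq:drec}, $d(j)\le(1-b/(2\sqrt m))\,d(j-1)$ for $0\le j\le J/2$. Hence $d(j)\le e^{-b/4}\le4/b$ for $j>J/2$. Now~\eqref{eq:erlang} gives $\E\rho_m\le\Lambda\cE(m)+(16/b)\E\rho_m$. At most $\Lambda$ fast servers are busy on average, so
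\begin{equation}\label{eq:Piup}
\E R^\Pi\le\Lambda+\E\rho_m+\E R_{\rm sl}\le\Lambda+\frac{1+48\kappa/b}{1-16/b}\,\Lambda\cE(m).
\end{equation}

Subtract~\eqref{eq:Piup} from~\eqref{eq:SAlow}. As $b\to\infty$, the coefficient of $\kappa\Lambda\cE(m)$ converges to $1-2/\kappa$, uniformly in $\kappa\ge2$. We can therefore fix $b=b(\varepsilon)$ so that this coefficient is at least $\varepsilon/(4+2\varepsilon)$. Finally, by Stirling's formula,
\[
\Lambda\cE(m)\ge\Lambda e^{-\Lambda}\Lambda^m/m!\sim e^{-b^2/2}\sqrt{m/(2\pi)}\qquad\text{as }m\to\infty. \tag*{\qed}
\]

\medskip\noindent{\bf Proof of Corollary~\ref{cor:pools}}: Let $k'$ be the size of the fastest pool, which is proportional to $N$. For $\Lambda\ge k'/2$, part (i) follows from Theorem~\ref{thm:main}. For $\Lambda<k'/2$,~\eqref{eq:refined} with $k=0$ and Proposition~\ref{prop:fluid} give $\Lambda(\bar T^\SA-\bar T^*)=O(\Lambda/N)$. Part (ii) follows from Theorem~\ref{thm:sharp} with $m=k'$, since the load used there is below the critical load and hence bounded away from $1$. For part (iii), apply~\eqref{eq:refined} to the pool whose capacity range contains $\Lambda$; all three terms are then $O(1)$. \qed

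\section{Conclusion and Future Works}\label{sec:conclusion}

SA-JSQ is within $O(\sqrt\Lambda)$ jobs of the optimum at every stable load, and this order is the best possible. Close to capacity, the optimal number of jobs is described by the density~\eqref{eq:density}. Two questions remain open. We have not found the best power of $\kappa$ in Theorem~\ref{thm:main}; we know only that it is finite and at least one. Also, our bound is sharp for the worst load but need not be sharp in each regime, and we have not determined the exact order of the gap in the NDS regime.

\appendix
\section{Proof of Lemma~\ref{lem:stein}}\label{app:stein}

Since $\phi$ is non-decreasing and $\bar\phi$ is its mean,~\eqref{eq:f} shows that $f\ge0$. Recall that $p'/p=(\omega-\beta)/S$ and that $0\le\phi(y)\le y$ for $y>0$. Put $y_1=2\kappa S/\beta$. By~\eqref{eq:omegabounds}, $p'/p\le-\beta/(2S)$ on $[y_1,\infty)$.

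If $y\le S/\beta$ or $\omega(y)\ge\beta$, then $p(t)\le e\,p(y)$ for all $t\le y$. The first formula in~\eqref{eq:f} gives $f(y)\le e\bar\phi y/S\le Cy/\beta$. Otherwise $y>S/\beta$ and $p$ is decreasing on $[y,\infty)$. The second formula then gives
\[
Sf(y)\le\int_y^\infty t\,\big(1\wedge e^{-\beta(t-y-y_1)/(2S)}\big)\,dt\le C\Big(y+\frac S\beta\Big)\frac S\beta\le\frac{CSy}\beta .
\]

For $y\le y_1$,~\eqref{eq:stein} and~\eqref{eq:omegabounds} give $S|f'|\le\bar\phi+y+(\omega+\beta)f\le CS/\beta$. Equation~\eqref{eq:stein} also shows that $f'$ is locally Lipschitz and grows at most linearly. Differentiating it gives, almost everywhere,
\begin{equation}\label{eq:stein2}
Sf''+(\omega-\beta)f'=-\phi'-\omega'f .
\end{equation}
Multiplying by $p$ and integrating, we obtain $Sp(y)f'(y)=\int_y^\infty(\phi'+\omega'f)\,p$. On $[y_1,\infty)$ we have $|\phi'+\omega'f|\le C$ by~\eqref{eq:omegabounds}, and $\int_y^\infty p\le2Sp(y)/\beta$. Thus $|f'|\le C/\beta$ there as well.

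The bound on $f''$ now follows from~\eqref{eq:stein2} and~\eqref{eq:omegabounds}, since $\omega$ and $\omega'$ vanish on $(N,\infty)$. \qed

\end{document}
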